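\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}

\title[Uniform bounds for polynomial--factorial equations]{Uniform boundedness for polynomial--factorial equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For a primitive polynomial $P\in\Z[X]$ of degree $d\ge2$, we prove that $P(X)-n!$ is irreducible over $\Q$ for all but $C(d)$ values of $n$, where $C(d)$ is independent of the coefficients of $P$. In particular, the number of solutions of $P(x)=n!$ is bounded in terms of the degree alone, and the number of solutions of $n!+A=x^2$ is bounded by an absolute constant. The proof combines Vojta's inequality, established in a recent preprint of OpenAI, with a height inequality for a single reducible fibre of a polynomial and a study of valuations modulo the degree. We also obtain uniform bounds for powers of an integer, primorials, least common multiples and central binomial coefficients.
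\end{abstract}
\maketitle

\section{Introduction and statements}

For a nonzero $P\in\Q[X]$, let $c(P)$ be its content: the positive rational number for which $P/c(P)$ has coprime integer coefficients. Let $\omega(P)$ be the number of primes $p$ with $v_p(c(P))\ne0$. Thus $\omega(P)=0$ exactly when $P$ is a primitive polynomial in $\Z[X]$, as is every monic integer polynomial. Put
\[
 \mathcal N(P)=\{n\ge1:\ P(X)-n!\text{ is reducible in }\Q[X]\}.
\]
If $\deg P\ge2$, this set contains every $n$ for which $P(x)=n!$ has a rational solution.

\begin{theorem}[Uniform irreducibility at factorials]\label{thm:main}
For each $d\ge2$ there is a constant $C(d)$ such that every $P\in\Q[X]$ of degree $d$ satisfies
\begin{equation}\label{eq:main}
 \#\mathcal N(P)\le C(d)\log\bigl(2+\omega(P)\bigr).
\end{equation}
In particular, $\#\mathcal N(P)\le C(d)$ for every primitive $P\in\Z[X]$ of degree $d$.
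\end{theorem}

\begin{corollary}\label{cor:main}
If $P\in\Z[X]$ is primitive of degree $d\ge2$, then $P(x)=n!$ has at most $d\,C(d)$ solutions with $x\in\Q$ and $n\ge1$. The number of integral solutions of $n!+A=x^2$ is bounded independently of the integer $A$.
\end{corollary}

The bound must grow with $d$, and there can be no uniform bound for the size of the solutions. Indeed, for arbitrary integers $n_1,\ldots,n_d\ge d$, the monic polynomial
\[
 \prod_{i=1}^d(X-i)+\sum_{j=1}^d n_j!\prod_{i\ne j}\frac{X-i}{j-i}
\]
has integer coefficients and takes the value $n_j!$ at $j$. Ulas \cite{Ulas} found infinitely many $A$ for which $n!+A$ is a square for at least three values of $n$.

Earlier bounds treat one polynomial at a time. Berend and Osgood \cite{BO} showed that the solutions $n$ of $P(x)=n!$ have density zero, and Bui, Pratt and Zaharescu \cite{BPZ} bounded the number up to $N$ by $O_P(N^{33/34})$. Berend and Harmse \cite{BH} proved finiteness for several classes of $P$. Ma \cite{Ma} gave a proof of their conjecture on the distribution of $v_p(n!)$ in residue classes, and derived a finiteness criterion for polynomials with repeated factors. Luca \cite{Luca} showed that the $abc$ conjecture gives finiteness for every $P$ of degree at least two. Proofs of the $abc$ conjecture and of Vojta's conjecture have now been released by OpenAI \cite{OAabc,OAV}, so Luca's hypothesis is available. The Brocard--Ramanujan equation itself has been solved completely by Tariolle and, independently, Berish; see \cite{Tar}. Luca's argument bounds $n$ in terms of the coefficients of $P$, and the resulting count depends on those coefficients as well. Theorem~\ref{thm:main} removes this dependence for primitive $P$. It also covers factors of every degree, so it is a uniform form of Hilbert's irreducibility theorem along the factorials.

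The principle that a Diophantine statement on high powers of a curve gives uniformity is due to Caporaso, Harris and Mazur \cite{CHM}. Their theorem concerns genus at least two, whereas the curves here may have infinitely many rational points. Our way of avoiding the exceptional set in Vojta's inequality follows Radomskii \cite{Rad}, who used the rational case to count divisors in short intervals.

The main difficulty is that the coefficients of $P$ may be far larger than $n!$. The usual estimates then have error terms exceeding their main terms. Proposition~\ref{prop:height} avoids such errors: it bounds the heights of the critical values of $P/n!$ by the contribution of the places where two factors of $P-n!$ can collide, with constants depending only on $d$. At good primes a collision forces a repeated prime factor, which Vojta's inequality controls. Finally, Lemma~\ref{lem:classes} shows that the primes dividing $n!$ exactly once force these heights to be large.

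\section{Vojta's inequality and repeated prime factors}\label{sec:vojta}

Implicit constants depend only on $d$ unless stated otherwise. For a place $v$ of a number field $L$, the absolute value $|\cdot|_v$ extends a standard one on $\Q$, and $\delta_v=[L_v:\Q_v]/[L:\Q]$. For $v\mid p$ we normalize by $\ord_v(p)=1$. The height is $h(z)=\sum_v\delta_v\log^+|z|_v=h(1/z)$. The field $L$ may be enlarged at will in such weighted sums.

For a finite set $S$ of primes put $\ell(S)=\sum_{p\in S}\log p$. For $\gamma\in\Qb^\times$, let $\supp\gamma$ be the set of primes $p$ such that $|\gamma|_v\ne1$ for some $v\mid p$. Write $D_K$ for the discriminant of a number field $K$. If $\gamma$ has degree at most $d^2$, then
\begin{equation}\label{eq:standard}
 \ell(\supp\gamma)\ll h(\gamma),\qquad \log|D_{\Q(\gamma)}|\ll1+h(\gamma).
\end{equation}
These follow by considering the extreme coefficients and the discriminant of the minimal polynomial of $\gamma$ over $\Z$.

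We use Vojta's conjecture \cite[Conjecture~2.3]{Vojta}, proved in \cite{OAV}, only for $(\mathbb P^1)^r$ with the points $0,1,\infty$ marked on each factor. For rational points, this case is the joint radical inequality recorded in \cite[Proposition~1.1]{Rad}.

\begin{theorem}[Vojta's inequality]\label{thm:vojta}
Fix $r,d\ge1$ and $\eta>0$. There are a nonzero $\Phi\in\Q[Z_1,\ldots,Z_r]$ and a constant $c$ with the following property. If $z_1,\ldots,z_r\in\Qb\setminus\{0,1\}$ generate a field $K$ of degree at most $d$, and $\Phi(z_1,\ldots,z_r)\ne0$, then
\begin{equation}\label{eq:vojta}
 (1-\eta)\sum_{j=1}^rh(z_j)\le
 \frac1{[K:\Q]}\Bigl(\sum_{\mathfrak p}\log N\mathfrak p+\log|D_K|\Bigr)+c.
\end{equation}
Here $\mathfrak p$ runs over the prime ideals of $K$ at which some $z_j$ or $1-z_j$ is not a unit.
\end{theorem}

For a finite set $S$ of primes and $z\ne1$, define
\begin{equation}\label{eq:Lambda}
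 \Lambda_S(z)=\sum_v\delta_v\log^+|1-z|_v^{-1},
\end{equation}
where the sum is restricted to the archimedean places, the places above $S$, and the places with $\ord_v(1-z)\ge2$.

\begin{lemma}\label{lem:repeated}
In Theorem~\ref{thm:vojta}, suppose also that $\supp z_j\subseteq S$ for every $j$. Then
\[
 \sum_{j=1}^r\Lambda_S(z_j)\le2\eta\sum_{j=1}^rh(z_j)+2\ell(S)+2\log|D_K|+2c+2r\log2.
\]
\end{lemma}
\begin{proof}
The ideals above $S$ contribute at most $\ell(S)$ to the right side of \eqref{eq:vojta}. Any other ideal $\mathfrak p$ in the sum divides some $1-z_j$. If $v$ is the corresponding place, the weight $\log N\mathfrak p/[K:\Q]$ is at most $\delta_v\log|1-z_j|_v^{-1}$. It is at most half of this quantity when $\ord_v(1-z_j)\ge2$. These ideals therefore contribute at most
\[
 \sum_{j=1}^r\Bigl(h(1-z_j)-\tfrac12\Lambda_S(z_j)\Bigr).
\]
Now use $h(1-z_j)\le h(z_j)+\log2$.
\end{proof}

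\section{The height of a reducible fibre}\label{sec:height}

Let $Q$ and $U$ be polynomials over $\Qb$. Call $U$ \emph{basic} for $Q$ if there is no polynomial $B$ of degree at least two such that both $Q$ and $U$ lie in $\Qb[B]$. This property is preserved by affine changes of variable and by multiplication by nonzero constants.

Let $Q\in\Qb[Z]$ be monic of degree $d\ge2$. Suppose that $Q-1$ is separable and that $Q-1=UV$ with $U,V$ monic and nonconstant. Let $\Gamma$ be the set of critical values of $Q$, so $1\notin\Gamma$. For each place of a sufficiently large number field put
\[
 \rho_v=\min\Bigl\{1,\ \min_{\gamma\in\Gamma}|1-\gamma|_v\Bigr\}.
\]

\begin{proposition}[Height of the critical values]\label{prop:height}
Suppose that $U$ is basic for $Q$. Let $\Sigma$ be a set of places containing the archimedean places and those above the primes $p\le d$. Assume that, for every $v\notin\Sigma$, the polynomial $Q$ is $v$-integral and $U,V$ are coprime modulo $v$. Then
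\begin{equation}\label{eq:height}
 h(\gamma)\ll1+\Lambda\quad\text{for all }\gamma\in\Gamma,
 \qquad\text{where }\Lambda=\sum_{v\in\Sigma}\delta_v\log(1/\rho_v).
\end{equation}
\end{proposition}

The proof compares radii of convergence with heights, as in the $G$-function approach of Bombieri \cite{Bom}. The first local estimate below is of the kind used by Smale \cite{Smale} at the complex place.

\begin{proof}
Each root $x$ of $Q-1$ extends uniquely to a root $x(s)\in\Qb[[s]]$ of $Q(Z)-1-s$. Put
\[
 U(Z,s)=\prod_{U(x)=0}\bigl(Z-x(s)\bigr).
\]
Since $\#\Gamma\le d-1$, we can choose $\kappa\in\{2,\ldots,d+1\}\setminus\Gamma$. For each of the $d$ distinct roots $y$ of $Q-\kappa$ we have $U(y)V(y)=\kappa-1\ne0$, and we define
\begin{equation}\label{eq:u}
 u_y(s)=\frac{U(y,s)}{U(y)}=\prod_{U(x)=0}\frac{y-x(s)}{y-x}=1+\sum_{m\ge1}a_ms^m.
\end{equation}
Fix one such $y$, and put $M=2\cdot4^d+1$.

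\emph{Step 1: the Taylor coefficients.} In this step $C_v$ denotes a constant depending only on $d$ and on the place of $\Q$ below $v$. It equals $1$ when $v$ lies above a prime $p>d$. For a root $x$ of $U$, write
\[
 f(Z)=Q\bigl(x+Z/Q'(x)\bigr)-1=Z+b_2Z^2+\cdots+b_dZ^d.
\]
Then $f'(Z)=\prod_{i=1}^{d-1}(1-Z/z_i)$, and each $f(z_i)$ has the form $\gamma-1$ with $\gamma\in\Gamma$. Given $v$, number the $z_i$ so that $|z_1|_v$ is least. Expanding the product gives $|b_k|_v\le C_v|z_1|_v^{1-k}$, and hence $\rho_v\le|f(z_1)|_v\le C_v|z_1|_v$. Therefore
\begin{equation}\label{eq:bk}
 |b_k|_v\le C_v\rho_v^{1-k}\qquad(2\le k\le d).
\end{equation}

Let $g(s)=\sum_{m\ge1}g_ms^m$ be the inverse series of $f$, so that $x(s)=x+g(s)/Q'(x)$. The coefficient $g_m$ is a universal integer polynomial in the $b_k$. It is homogeneous of weight $m-1$ when $b_k$ has weight $k-1$. Thus $|g_m|_v\le C_v\rho_v^{1-m}$ for $m<M$.

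Next put $\xi=1/((y-x)Q'(x))$. The equation $f(1/\xi)=\kappa-1$ becomes
\[
 (\kappa-1)\xi^d=\xi^{d-1}+b_2\xi^{d-2}+\cdots+b_d.
\]
Since $1\le\kappa-1\le d$, it follows from \eqref{eq:bk} that $|\xi|_v\le C_v/\rho_v$. The factor of \eqref{eq:u} belonging to $x$ equals $1-\xi g(s)$. Multiplying these factors, we obtain at every place
\begin{equation}\label{eq:am}
 |a_m|_v\le C_v\rho_v^{-m}\qquad(1\le m<M).
\end{equation}

If $v\notin\Sigma$, Hensel's lemma lifts $Q-1=UV$ to a factorization of $Q-1-s$ over $\mathcal O_v[[s]]$. By uniqueness, $U(Z,s)$ has $v$-integral coefficients. Moreover $y$ is $v$-integral, and $U(y)$ is a unit because it divides $\kappa-1$. Hence $|a_m|_v\le1$ for all $m$. Together with \eqref{eq:am}, this gives
\begin{equation}\label{eq:jet}
 h(a_m)\ll1+\Lambda\qquad(1\le m<M).
\end{equation}

\emph{Step 2: the minimal polynomial.} The series $u_y$ is integral over $\Qb[s]$. Its conjugates are obtained by replacing the roots in $U(y,s)$ with other sets of roots of $Q(Z)-1-s$ of the same size. There are at most $2^d$ conjugates, and each is $O(|s|)$ as $s\to\infty$. So the monic minimal polynomial $G(s,Y)\in\Qb[s,Y]$ of $u_y$ has degree $k\le2^d$ in $Y$ and degree $l\le k$ in $s$.

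Suppose $G_1$ has degree at most $k$ in $Y$ and at most $l$ in $s$, and that
\begin{equation}\label{eq:system}
 G_1(s,u_y(s))\equiv0\pmod{s^M}.
\end{equation}
The resultant of $G$ and $G_1$ with respect to $Y$ is divisible by $s^M$ and has degree at most $2kl<M$. It therefore vanishes, and $G_1$ is a constant multiple of $G$. Thus $G$ spans the solution space of the linear system \eqref{eq:system}. This system has bounded size, and its entries are integer polynomials of bounded degree and height in $a_1,\ldots,a_{M-1}$. By Cramer's rule and \eqref{eq:jet}, the projective height of $G$ is $O(1+\Lambda)$.

The same bound follows for the height of its nonzero discriminant $\Delta_y(s)$, and then for the height of every root of $\Delta_y$.

\emph{Step 3: the branch points.} It remains to show that each $\gamma-1$ is a root of some $\Delta_y$. Let $\Omega$ be the splitting field of $Q(Z)-1-s$ over $\Qb(s)$. Its Galois group $\mathcal G$ is transitive on the roots. Let $I$ be the set of roots of $U(Z,s)$. Since $\deg U<d$, the $d$ series $u_y$ determine $U(Z,s)$ by interpolation. The subgroup $\mathcal K$ fixing all conjugates of all the $u_y$ is therefore the normal subgroup that stabilizes every set $\sigma I$, $\sigma\in\mathcal G$.

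The orbits of $\mathcal K$ form a system of blocks, and $I$ is a union of blocks. By the polynomial form of L\"uroth's theorem \cite[Chapter~1]{Sch}, there is a monic $B\in\Qb[Z]$ with $Q\in\Qb[B]$ such that the blocks are the root sets of the polynomials $B(Z)-B(x(s))$. Hence $U(Z,s)$ is a polynomial in $B(Z)$, and putting $s=0$ gives $U\in\Qb[B]$. Since $U$ is basic, $\deg B=1$. Thus $\mathcal K$ is trivial, and $\Omega$ is generated by the conjugates of the $u_y$.

For $\gamma\in\Gamma$, the extension $\Omega/\Qb(s)$ is ramified above $s=\gamma-1$. Some extension $\Qb(s,u_y)/\Qb(s)$ must then be ramified above this point, so $\Delta_y(\gamma-1)=0$. Step 2 now gives \eqref{eq:height}.
\end{proof}

\section{Valuations at the good primes}\label{sec:good}

Fix $R\in\Q[X]$ of degree $d\ge2$. Let $a$ be its leading coefficient, $\mu$ the mean of its roots, and $\mathcal B$ the set of its nonzero critical values. Let $\mathcal T(R)$ consist of the $t\in\Q^\times$ that are not critical values and admit a factorization
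\[
 R-t=aUV,\qquad U,V\in\Q[X]\text{ monic and nonconstant},\quad U\text{ basic for }R.
\]
For each such $t$, fix this factorization and a number $\lambda$ with $\lambda^d=t/a$. Put
\[
 Q_t(Z)=\frac{R(\lambda Z+\mu)}t,\qquad
 U_t(Z)=\frac{U(\lambda Z+\mu)}{\lambda^{\deg U}},\qquad
 V_t(Z)=\frac{V(\lambda Z+\mu)}{\lambda^{\deg V}}.
\]
These polynomials are monic, $Q_t$ has no term in $Z^{d-1}$, and $Q_t-1=U_tV_t$. The nonzero critical values of $Q_t$ are the numbers $\beta/t$ with $\beta\in\mathcal B$. We measure $t$ by
\begin{equation}\label{eq:H}
 H(t)=1+\sum_{\beta\in\mathcal B}h(\beta/t).
\end{equation}
Let $E(t)$ consist of the primes $p\le d$, the supports of the nonzero coefficients of $Q_t$, and the supports of the numbers
\[
 \beta/t,\qquad1-\beta/t,\qquad(\beta-\beta')/t\qquad(\beta,\beta'\in\mathcal B,\ \beta\ne\beta').
\]
Primes outside $E(t)$ will be called good for $t$.

\begin{lemma}\label{lem:bad}
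We have $\ell(E(t))\ll H(t)$.
\end{lemma}
\begin{proof}
All the numbers involved have degree at most $d^2$. By \eqref{eq:standard}, it suffices to show that the coefficients of $Q_t$ have height $O(H(t))$. Let $c_1,\ldots,c_{d-1}$ be its critical points, with multiplicity, and write $Q_t(0)=c_0^d$. Then $c_1+\cdots+c_{d-1}=0$, and
\[
 Q_t(c_i)=c_0^d+d\int_0^{c_i}\prod_{j=1}^{d-1}(z-c_j)\,dz\qquad(1\le i<d).
\]
The right sides are fixed forms of degree $d$ in $c_0,\ldots,c_{d-1}$. A monic polynomial whose only critical value is zero is a power of a linear polynomial. Hence these forms have no nontrivial common zero on the hyperplane $c_1+\cdots+c_{d-1}=0$.

By the Nullstellensatz, $\max_i|c_i|_v^d\le C_v\max_{i\ge1}|Q_t(c_i)|_v$. The constants depend only on $d$ and the place of $\Q$ below $v$, and almost all equal $1$. Thus $h(c_i)\ll H(t)$, and the same follows for the coefficients.
\end{proof}

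The next lemma plays the role of the capacity conditions in \cite{BH,Ma}. Together with Lemma~\ref{lem:bad}, it bounds the total weight of the primes whose valuation lies in the wrong class modulo $d$.

\begin{lemma}[Valuation classes]\label{lem:classes}
Let $t\in\mathcal T(R)$ and $p\notin E(t)$. Then
\begin{equation}\label{eq:class}
 v_p(t)\equiv v_p(a)\pmod d.
\end{equation}
If moreover $v_p(t)=1$, then $v_p(c(R\circ B))\ne0$ for every nonconstant $B\in\Q[X]$.
\end{lemma}
\begin{proof}
Fix $v\mid p$. Suppose that \eqref{eq:class} fails, so that $\ord_v\lambda$ has reduced denominator $k\ge2$. The coefficient of $Z^i$ in $Q_t$ is a rational multiple of $\lambda^i$, and it is either zero or a unit. Hence $Q_t\in\Qb[Z^k]$. In particular $Q_t(0)$ is a critical value, so $Q_t(0)-1$ is a unit. Since $U_t$ and $V_t$ are integral, $U_t(0)$ is a unit.

The coefficient of $Z^i$ in $U_t$ is a rational multiple of $\lambda^{i-\deg U}$. Taking $i=0$ shows that $k\mid\deg U$. It follows that the coefficients with $k\nmid i$ vanish modulo $v$.

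The discriminant of $Q_t-1$ is $\pm d^d\prod_{i\ge1}(Q_t(c_i)-1)$, which is a unit. So the roots of $Q_t-1$ are distinct modulo $v$. If $U_t(x)=0$ and $\zeta^k=1$, then $\zeta x$ is a root of $Q_t-1$ and a root of $U_t$ modulo $v$. It is therefore a root of $U_t$. As $U_t(0)\ne0$, we conclude that $U_t\in\Qb[Z^k]$. This contradicts the assumption that $U$ is basic, and proves \eqref{eq:class}.

Now let $v_p(t)=1$, and write $R\circ B=t\,Q_t(B_1)$ with $B_1=(B-\mu)/\lambda$. By \eqref{eq:class}, the least valuation $j$ of a coefficient of $B_1$ is an integer. Recall that $Q_t$ is monic and integral. If $j\ge0$, we get $v_p(c(R\circ B))\ge1$. If $j<0$, Gauss's lemma gives $v_p(c(R\circ B))=1+dj<0$.
\end{proof}

The following is a direct argument for a fact closely related to Beckmann's theorem on ramification in specializations \cite{Beck}.

\begin{lemma}[Collisions]\label{lem:collision}
Let $t_0,t\in\mathcal T(R)$. Suppose that $p\notin E(t_0)$ and $v_p(t)=v_p(t_0)$, and let $v\mid p$. Then $Q_t$ is $v$-integral. If $U_t$ and $V_t$ have a common root modulo $v$, then exactly one $\beta\in\mathcal B$ satisfies $\ord_v(1-\beta/t)>0$, and for this $\beta$,
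\[
 \ord_v(1-\beta/t)\ge2.
\]
\end{lemma}
\begin{proof}
Each coefficient of $Q_t$ is a unit multiple of the corresponding coefficient of $Q_{t_0}$. The numbers $\beta/t$ are units and are distinct modulo $v$. By \eqref{eq:class} for $t_0$, we have $d\mid v_p(t/a)$. Since $p>d$, the number $\lambda$ lies in the maximal unramified extension $\Q_p^{\rm ur}$. Hence $Q_t,U_t,V_t$ are defined over its ring of integers.

A common root of $U_t,V_t$ modulo $v$ is a root of the reduction of $Q_t-1$, of some multiplicity $m\ge2$. As $p>d$, its residue class contains exactly $m-1$ critical points of $Q_t$, counted with multiplicity. Their critical values are congruent to $1$. They therefore all equal $\beta/t$ for the unique $\beta$ with $\beta/t\equiv1$.

The polynomial $Q_t-\beta/t$ has $m$ roots in this residue class, counted with multiplicity. If $l$ of them are distinct, they account for exactly $m-l$ critical points. Thus $l=1$, and the class contains a single critical point $z$. This point is fixed by inertia, so $z\in\Q_p^{\rm ur}$. Both $U_t(z)$ and $V_t(z)$ are then divisible by $p$, and their product is $\beta/t-1$.
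\end{proof}

\section{Fibres with a common set of primes}\label{sec:common}

We keep the notation of Section~\ref{sec:good}. The important point in the next statement is that $C_0$ is independent of $r$.

\begin{proposition}\label{prop:grid}
There is a constant $C_0=C_0(d)\ge1$, and for each $r\ge1$ there are positive constants $M_r,A_r$ depending only on $d,r$, with the following property. If $t_0\in\mathcal T(R)$ and $\mathcal A\subseteq\mathcal T(R)$ has more than $M_r$ elements, then there are $t_1,\ldots,t_r\in\mathcal A$, not necessarily distinct, such that
\begin{equation}\label{eq:grid}
 \sum_{j=1}^rH(t_j)\le C_0\Bigl(H(t_0)+\ell\Bigl(\bigcup_{j=1}^r\supp(t_j/t_0)\Bigr)\Bigr)+A_r.
\end{equation}
\end{proposition}
\begin{proof}
If $\mathcal B$ is empty, then $H=1$ and there is nothing to prove. Otherwise, choose $C_1=C_1(d)\ge1$ so that Proposition~\ref{prop:height}, applied to $Q_t$, gives $H(t)\le C_1(1+\Lambda)$. Take $\eta=1/(4C_1)$ in Theorem~\ref{thm:vojta}, and put $M_r=1+d\deg\Phi$. The polynomial
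\[
 \prod_{\beta\in\mathcal B}\Phi(\beta Y_1,\ldots,\beta Y_r)
\]
is nonzero and has degree less than $M_r$. It cannot vanish on the whole grid $\{1/t:t\in\mathcal A\}^r$. Choose a point $(1/t_1,\ldots,1/t_r)$ of the grid at which it is nonzero, and set
\[
 S=E(t_0)\cup\bigcup_{j=1}^r\supp(t_j/t_0).
\]

For each $j$, let $\Sigma_j$ consist of the archimedean places, the places above $S$, and the other places at which $U_{t_j},V_{t_j}$ have a common root. By Lemma~\ref{lem:collision}, this set satisfies the hypotheses of Proposition~\ref{prop:height} for $Q_{t_j}$. At a place of the third kind, the same lemma gives $\rho_v=|1-\beta/t_j|_v$ for some $\beta$ with $\ord_v(1-\beta/t_j)\ge2$. Consequently
\begin{equation}\label{eq:single}
 H(t_j)\le C_1\Bigl(1+\sum_{\beta\in\mathcal B}\Lambda_S(\beta/t_j)\Bigr).
\end{equation}

For each $\beta$, the numbers $z_j=\beta/t_j$ differ from $0$ and $1$ and are supported in $S$. They generate $\Q(\beta)=\Q(\beta/t_0)$, a field of degree less than $d$. By \eqref{eq:standard}, $\log|D_{\Q(\beta)}|\ll H(t_0)$. Sum \eqref{eq:single} over $j$, and apply Lemma~\ref{lem:repeated} for each $\beta$. This gives
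\[
 \sum_{j=1}^rH(t_j)\le\frac12\sum_{j=1}^rH(t_j)+O\bigl(\ell(S)+H(t_0)\bigr)+O_{d,r}(1),
\]
where the first implicit constant is independent of $r$. Lemma~\ref{lem:bad} now yields \eqref{eq:grid}.
\end{proof}

\begin{theorem}[Uniform bound for reducible fibres]\label{thm:fibres}
For $d\ge2$ and $\varepsilon>0$ there is a positive integer $C=C(d,\varepsilon)$ with the following property. Let $R\in\Q[X]$ have degree $d$, let $\mathcal A\subseteq\mathcal T(R)$, and suppose that all quotients of elements of $\mathcal A$ are supported in a finite set $S$ of primes. Then all but at most $C$ elements $t\in\mathcal A$ satisfy
\begin{equation}\label{eq:fibres}
 H(t)\le\varepsilon\,\ell(S)+C.
\end{equation}
\end{theorem}
\begin{proof}
Fix an integer $r\ge C_0+C_0/\varepsilon+1$, and take $C\ge\max(M_r,A_r)$. Suppose that more than $C$ elements violate \eqref{eq:fibres}. Choose $C+1$ of them, and let $t_0$ be one of these with least $H$. Applying Proposition~\ref{prop:grid} to the chosen set gives
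\[
 rH(t_0)\le C_0H(t_0)+C_0\ell(S)+A_r.
\]
Hence $t_0$ satisfies \eqref{eq:fibres}, a contradiction.
\end{proof}

\section{Completion of the main theorem}\label{sec:completion}

We first reduce to basic factors.

\begin{lemma}\label{lem:reduction}
Let $P\in\Q[X]$ have degree $d\ge2$. There is a collection of at most $d$ decompositions $P=R\circ B$, with $R,B\in\Q[X]$ and $\deg R\ge2$, having the following property. Every $t\in\Q^\times$ for which $P-t$ is separable and reducible over $\Q$ lies in one of the sets $\mathcal T(R)$.
\end{lemma}
\begin{proof}
Let $U\in\Q[X]$ be a proper nonconstant monic factor of $P-t$. Choose $B\in\Qb[X]$ of maximal degree $m$ with $P,U\in\Qb[B]$, normalized to be monic with $B(0)=0$. Write $P=R\circ B$ and $U=U_1\circ B$.

If $a$ is the leading coefficient of $P$, then $P-aB^{d/m}$ has degree at most $d-m$. Comparing the coefficients of $X^{d-1},\ldots,X^{d-m+1}$ determines the coefficients of $B$ successively as rational numbers. Thus $B$ depends only on $P$ and $m$, and $B,R,U_1\in\Q[X]$.

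The polynomial $U_1$ is a proper nonconstant factor of $R-t$, so $\deg R\ge2$. It is basic by the maximality of $m$. Finally, $R-t$ is separable because $P-t$ is.
\end{proof}

At most $d-1$ factorials are critical values of $P$. To prove Theorem~\ref{thm:main}, it is therefore enough to fix one decomposition $P=R\circ B$ and bound the size of
\[
 \mathcal N=\{n\ge1:\ n!\in\mathcal T(R)\}.
\]
We take the constants of the preceding sections large enough to cover every degree from $2$ to $d$.

Suppose first that $\mathcal B$ is empty, so that $R=a(X-\mu)^k$. By Capelli's theorem \cite[Chapter~2]{Sch}, if $n\in\mathcal N$ then $n!/a$ is either a $q$th power in $\Q$ for some prime $q\mid k$, or $-4$ times a fourth power. If $m<n$ satisfy the same alternative, then $(m+1)\cdots n$ is a perfect power. A product of two or more consecutive positive integers is never a perfect power \cite{ES}, so $n=m+1$. Each alternative thus accounts for at most two values, and $\#\mathcal N\ll1$.

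From now on $\mathcal B$ is nonempty. Then $h(t/t')\le H(t)+H(t')$ for $t,t'\in\mathcal T(R)$. The geometric mean of $m+1,\ldots,n$ is at least $(n!)^{1/n}\ge n/e$. Hence
\begin{equation}\label{eq:gap}
 (n-m)\log(n/e)\le H(m!)+H(n!)\qquad(m,n\in\mathcal N,\ m\le n).
\end{equation}
We use Chebyshev's bound $\vartheta(x)=\sum_{p\le x}\log p\le2x$.

\emph{Reduction to one dyadic interval.} Let $C_2=C(d,1)$ be as in Theorem~\ref{thm:fibres}. We may assume that $\mathcal N$ has more than $C_2$ elements. Let $N$ be its $(C_2+1)$st smallest element. Applying that theorem to the elements up to $N$, with $S=\{p\le N\}$, gives some $n_0\in\mathcal N$ with
\[
 n_0\le N,\qquad H(n_0!)\ll N.
\]
By Proposition~\ref{prop:grid} with $r=1$ and $t_0=n_0!$, all but at most $M_1$ elements $n\ge N$ of $\mathcal N$ satisfy
\[
 H(n!)\le C_0\bigl(H(n_0!)+\vartheta(n)\bigr)+A_1\ll n.
\]
For such $n$, \eqref{eq:gap} gives $(n-n_0)\log(n/e)\ll n$. Thus either $n\ll1$ or $n\le2n_0\le2N$. Consequently all but $O(1)$ elements of $\mathcal N$ lie in
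\[
 \mathcal N'=\mathcal N\cap[N,2N].
\]
We may assume that $N$ exceeds any prescribed constant depending on $d$, since otherwise $\#\mathcal N'\ll1$.

\emph{The location of the interval.} For $n\in\mathcal N'$, every prime in $(n/2,n]$ divides $n!$ exactly once. By Lemma~\ref{lem:classes}, each such prime lies in $E(n!)$ or in $\supp c(P)$. The prime number theorem and Lemma~\ref{lem:bad} therefore give
\begin{equation}\label{eq:lower}
 N\le C_3\bigl(H(n!)+\omega(P)\log N\bigr)
\end{equation}
with $C_3=C_3(d)$. Apply Theorem~\ref{thm:fibres} with $S=\{p\le2N\}$ and $\varepsilon=1/(8C_3)$. Either $\#\mathcal N'\ll1$, in which case we are done, or some $n\in\mathcal N'$ satisfies $C_3H(n!)\le N/2+O(1)$. In the latter case, \eqref{eq:lower} gives $N/\log N\ll1+\omega(P)$, and so
\begin{equation}\label{eq:logN}
 \log N\ll\log\bigl(2+\omega(P)\bigr).
\end{equation}
For primitive $P$ this bounds $N$ in terms of $d$ and completes the proof.

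\emph{Counting in the interval.} Let $[m,m+l]\subseteq[N,2N]$ have integer endpoints and length $l\ge1$. The quotients of the corresponding factorials are supported on the set $S$ of primes dividing $(m+1)\cdots(m+l)$, and $\ell(S)\le l\log(2N)$. By Theorem~\ref{thm:fibres} with $\varepsilon=1/16$, all but $O(1)$ elements $n\in\mathcal N\cap[m,m+l]$ satisfy
\[
 H(n!)\le\frac l{16}\log(2N)+O(1).
\]
Since $N$ is large, \eqref{eq:gap} shows that any two of these differ by at most $l/2$. We can therefore halve the length of the interval after discarding $O(1)$ elements. Iterating gives $\#\mathcal N'\ll\log N$. Together with \eqref{eq:logN}, this proves \eqref{eq:main}.

Corollary~\ref{cor:main} follows because each $n$ gives at most $d$ values of $x$, and because $X^2-A$ is primitive.

\section{Other highly divisible sequences}\label{sec:application}

Berend and Harmse \cite{BH} also considered primorials, least common multiples and multinomial coefficients. The radical of each sequence in the next theorem is almost as large as the sequence itself, so Luca's argument gives no bound for squarefree $P$.

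\begin{theorem}\label{thm:other}
Let $P\in\Z[X]$ be primitive of degree $d\ge2$, and let $u_n$ be one of
\[
 \prod_{p\le n}p,\qquad\operatorname{lcm}(1,\ldots,n),\qquad\binom{2n}n.
\]
For every $N\ge1$, there are $O_d(1)$ distinct values $u_n$ with $N\le n\le2N$ for which $P-u_n$ is reducible over $\Q$. Hence $P(\Q)$ contains $O_d(\log N)$ distinct values $u_n$ with $n\le N$, for $N\ge2$.
\end{theorem}
\begin{proof}
We may assume that $N$ is large. By Lemma~\ref{lem:reduction}, it suffices to count the values in one set $\mathcal T(R)$. The primes in $(n/2,n]$ divide each of the first two numbers exactly once, and those in $(n,2n]$ divide the third exactly once. Lemmas~\ref{lem:bad} and~\ref{lem:classes} give $H(u_n)\gg N$. All these values are supported on the primes up to $4N$. Theorem~\ref{thm:fibres}, with $\varepsilon$ small in terms of $d$, leaves only $O_d(1)$ of them.
\end{proof}

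For powers of an integer, the bound is uniform in the base as well as in the polynomial.

\begin{theorem}\label{thm:powers}
Let $P\in\Q[X]$ have degree $d\ge2$, and suppose that $P$ is not a constant multiple of a $k$th power of a polynomial for any $k\ge2$. For every integer $b\ge2$, the polynomial $P-b^m$ is reducible over $\Q$ for only $O_d(1)$ integers $m$.
\end{theorem}
\begin{proof}
Again it suffices to consider one set $\mathcal T(R)$. The hypothesis on $P$ ensures that $\mathcal B$ is nonempty. Apply Theorem~\ref{thm:fibres} with $S=\supp b$ and $\varepsilon=1$. All but $O(1)$ of the exponents satisfy $H(b^m)\le\log b+O(1)$. For any two of these,
\[
 |m-m'|\log b\le H(b^m)+H(b^{m'})\le2\log b+O(1),
\]
and hence $|m-m'|\ll1$.
\end{proof}

\section*{Status of the results}
Theorem~\ref{thm:vojta} is the only recent result used in the proofs. It is needed for algebraic points of bounded degree, and its source \cite{OAV} is a preprint. A reader who does not wish to rely on that preprint should regard the theorems of Sections~1 and 5--7 as conditional on this case of Vojta's conjecture. Sections~\ref{sec:height} and~\ref{sec:good} are independent of it. We give no numerical value for $C(d)$. We have not removed the factor $\log(2+\omega(P))$ for imprimitive polynomials. Doing so would require, for example, a bound independent of $N$ for the number of $l$ such that $(N+1)\cdots(N+l)$ is a triangular number.

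\end{document}
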